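# Exact error exponents below the critical rate for Gaussian displacements of point processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anantharam and Baccelli gave a lower bound on the error exponent for decoding a stationary point process displaced by additive noise. For Gaussian noise, white or coloured, we prove that their bound is exact for $\alpha\le\sqrt{2\pi/e}$, and we improve the best upper bound for all larger $\alpha$. For the power-constrained Gaussian channel we enlarge, at every signal-to-noise ratio, the interval of rates on which the reliability function is known.

## 1. Introduction

### 1.1 Known results

Logarithms are natural. Consider a stationary ergodic noise with differential entropy rate $h$. Each point of a stationary ergodic point process in $\mathbb R^n$, of intensity $e^{-n(h+\ln\alpha)}$, is displaced by an independent block of $n$ noise samples. Let $p_n(\alpha)$ be the infimum of the Palm error probability over all such processes and all jointly stationary decoding regions. Let $\underline\eta(\alpha)$ and $\overline\eta(\alpha)$ be the lower and upper limits of $-\frac1n\ln p_n(\alpha)$.

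The main theorem of Anantharam and Baccelli [1] is a lower bound on $\underline\eta$. For white or coloured Gaussian noise it reads
$$
\underline\eta(\alpha)\ge\begin{cases}\frac12(\alpha^2-1)-\ln\alpha,&1\le\alpha\le\sqrt2,\\ \frac12+\ln(\alpha/2),&\alpha\ge\sqrt2.\end{cases}\tag{1}
$$
Expurgation gives $\alpha^2/8$ for $\alpha\ge2$. These are Poltyrev's exponents [2], and his converse shows that the first branch is exact. We study how far the second branch is exact.

The best earlier converse comes from the power-constrained channel. Let $\underline E(R,A)$ and $\overline E(R,A)$ be the optimal exponents for codes with at least $e^{nR}$ words in the ball of radius $\sqrt{nA}$, under standard white Gaussian noise. Define $c_A\in(0,1)$ by $c_A/(1-c_A^2)=A/4$, and put
$$
B_A(c)=\frac{A(1-c)}4-\frac12\ln(1-c^2),\qquad R_{\rm cr}=-\frac12\ln(1-c_A),
$$
$$
E_{\rm cr}=B_A(c_A)-R_{\rm cr}=\frac{c_A}{1+c_A}-\frac12\ln(1+c_A).
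$$
The function $B_A$ is minimal at $c_A$. Shannon [3] determined the exponent for $R\ge R_{\rm cr}$, and proved
$$
\underline E(R,A)\ge B_A(c_A)-R\qquad(R\le R_{\rm cr}).\tag{2}
$$

Converses below $R_{\rm cr}$ were developed in [4–7] from the Kabatiansky–Levenshtein method [8]. To state the strongest that I know, due to Burnashev [7], set
$$
S(\nu)=\frac{\nu+1}2\ln\frac{\nu+1}2-\frac{\nu-1}2\ln\frac{\nu-1}2,\qquad R_{\rm KL}(c)=S\big((1-c^2)^{-1/2}\big).
$$
The function $-\frac12\ln(1-c)-R_{\rm KL}(c)$ has its maximum $\Delta\approx0.0687$ at $\tau\approx0.4540$. Burnashev's theorem is that (2) is exact for $R_{\rm B}(A)\le R\le R_{\rm cr}$, where
$$
R_{\rm B}(A)=\begin{cases}R_{\rm KL}(c_A),&c_A\le\tau,\\ R_{\rm cr}-\Delta,&c_A\ge\tau.\end{cases}
$$
Letting $A\to\infty$ in his bounds, as in Section 5, gives for $\alpha\ge\sqrt2$
$$
\overline\eta(\alpha)\le \frac b4-\frac12\ln(2b)+\ln\alpha,\qquad b=\max(2,a\alpha^2),\tag{3}
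$$
with $a=e^{-2\Delta}\approx0.8717$. So existing results give exactness of (1) up to $\alpha\approx1.5147$.

### 1.2 New results

We prove (3) with $a=e/\pi\approx0.8653$.

**Theorem 1.** Let the noise be a centred stationary ergodic Gaussian process with finite entropy rate, and let $\alpha_*=\sqrt{2\pi/e}\approx1.5203$. Then
$$
\underline\eta(\alpha)=\overline\eta(\alpha)=\frac12+\ln\frac\alpha2\qquad(\sqrt2\le\alpha\le\alpha_*),
$$
$$
\overline\eta(\alpha)\le\frac{e\alpha^2}{4\pi}-\frac12\ln\frac{2e}\pi\qquad(\alpha\ge\alpha_*).
$$

The constant $\alpha_*$ has a geometric meaning. For unit white noise, errors on the second branch of (1) are caused by pairs at distance $2\sqrt n$. At $\alpha_*$, this is exactly the largest minimum distance allowed by the optimal linear programming bound $(e/2\pi+o(1))^{n/2}$ on packing density [9, Ch. 1]. The minimum-distance argument with that bound gives only $\overline\eta\le e\alpha^2/(4\pi)$, which never meets (1).

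For finite power we need one definition. A *datum* is a real symmetric $m\times m$ matrix $H\succeq I$, for any $m\geq1$, together with a unit vector $\gamma\in\mathbb R^m$. Let $H'$ be the compression of $H$ to $\gamma^\perp$, and put
$$
c(H,\gamma)=\langle\gamma,(I-H^{-1})^{1/2}\gamma\rangle,\qquad \chi(H,\gamma)=\operatorname{tr}S(\sqrt H)-\operatorname{tr}S(\sqrt{H'}),
$$
$$
R_*(c)=\lim_{\varepsilon\downarrow0}\ \inf\{\chi(H,\gamma):|c(H,\gamma)-c|<\varepsilon\}.
$$

**Theorem 2.** If $A>0$, $0<c\le c_A$ and $R_*(c)<R\le R_{\rm cr}$, then
$$\overline E(R,A)\le B_A(c)-R.$$
In particular, (2) is exact for $R_*(c_A)<R\le R_{\rm cr}$. Moreover,
$$
R_*(c_A)<R_{\rm B}(A)\ \text{ for every }A>0,\qquad R_*(c)\le\tfrac12S\big(\sec(\pi c/2)\big).
$$

The method also applies to the Gaussian core model.

**Corollary 3.** For $0<a\le\pi^2/2\approx4.935$, the minimal energy of a density-one configuration in $\mathbb R^n$ for the potential $e^{-a|x|^2}$, in the sense of [10], is $(\pi/a+o(1))^{n/2}$.

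Cohn and de Courcy-Ireland [10] proved this for $a\le4\pi/e\approx4.623$, with a sharper error term inside that range.

These are converse results for Gaussian noise. The exact exponent for $\alpha>\alpha_*$ remains open.

### 1.3 Method and credit

For points $x_1,\dots,x_M$ let
$$
U=\frac1M\sum_{i\ne j}e^{-|x_i-x_j|^2/8}.
$$
This is the union–Bhattacharyya upper bound on the error probability.

Section 2 shows that $U$ is also a lower bound, up to a subexponential factor, whenever the error exponent exceeds $E_{\rm cr}$. Earlier bounds of this kind [4, 5, 7] use geometric arguments. Ours uses Fisher information.

Section 3 bounds $U$ from below. The quantities $c$ and $\chi$ are a matrix form of the interlacing hierarchy for spherical codes in [9, Ch. 2], and the use of moving subspaces with a Perron vector comes from there. The quantum-state viewpoint is due to Alrabiah and Guruswami [11] and, for spheres, to Salmon [12]. Those works bound codes of given minimum distance. We also need to count close pairs, and the new ingredient is a pointwise Gaussian majorant for the auxiliary function, Proposition 6(c). No theorem from [9, 11, 12] is assumed.

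## 2. Tightness of the union bound

**Theorem 4.** Fix $A,\delta>0$. There is a constant $C$ such that the following holds for all large $n$. If $x_1,\dots,x_M$ lie in the ball of radius $\sqrt{nA}$ and have a decoder with maximal error probability $p\le e^{-n(E_{\rm cr}+\delta)}$, then $U\le e^{C\sqrt n}p$.

**Proof.** Assume $M\ge2$. Let $f_i$ be the density of $N(x_i,I)$ and let $a_i=\sqrt{f_i}$. Give $(I,J,Y)$ the probability density
$$
\frac{a_i(y)a_j(y)\mathbf 1_{i\ne j}}{MU}.
$$
Write $X=x_I$, $X'=x_J$ and $W=(X+X')/2$. Completing the square shows that $Y=W+Z$, with $Z$ standard Gaussian and independent of $(I,J)$.

Let $i_*(y)$ maximize $a_i(y)$. Fix a small $\beta>0$, depending only on $A$ and $\delta$.

*Case 1: $\mathbb P(I=i_*(Y))\ge\beta$.* The variable $\ln(a_I(Y)/a_J(Y))=\frac12\langle Z,X-X'\rangle$ has second moment at most $nA$. It therefore exceeds $L=\sqrt{2nA/\beta}$ with probability at most $\beta/2$. Hence
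$$
\frac\beta2MU\le\int\sum_{j\ne i_*}a_{i_*}a_j\mathbf 1\{a_{i_*}\le e^La_j\}\le e^L\int\sum_{j\ne i_*}f_j\le e^LMp.
$$
The last step holds because $i_*$ is the maximum-likelihood decoder. This is the required bound.

*Case 2: $\mathbb P(I=i_*(Y))<\beta$.* We derive a contradiction.

Put $\pi_i=a_i(Y)/\sum_ja_j(Y)$. Given $Y$, the pair $(I,J)$ has law $\pi\otimes\pi$ conditioned on $I\ne J$, so
$$
\mathbb P(I=i\mid Y)=\frac{\pi_i(1-\pi_i)}{1-\sum_j\pi_j^2}.
$$
This is largest at $i_*$, since $\pi_i(1-\pi_i)-\pi_j(1-\pi_j)=(\pi_i-\pi_j)(1-\pi_i-\pi_j)$. Thus every decoder fails to recover $I$ from $Y$ with probability at least $1-\beta$.

The value at $i_*$ is at least $\pi_{i_*}/2$, so $\mathbb E\sum_j\pi_j^2\le\mathbb E\pi_{i_*}\le2\beta$. Let $\tilde I,\tilde J$ be independent with law $\pi$, given $Y$. Then $(I,J,Y)$ and $(\tilde I,\tilde J,Y)$ are within $2\beta$ in total variation. With $\varepsilon=\beta A$, the two expectations of any function with values in $[0,4nA]$ differ by at most $8\varepsilon n$.

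Define $t$ and $v$ by
$$\mathbb E|X-X'|^2=4nt,\qquad \mathbb E\operatorname{tr}\operatorname{Cov}(x_{\tilde I}\mid Y)=nv.$$
The comparison gives $|4t-2v|\le8\varepsilon$. Conditional means lie in the ball, so the comparison also applies to their squared errors. By conditional independence of $\tilde I$ and $\tilde J$,
$$
\mathbb E|W-\mathbb E[W\mid Y]|^2\ge n(v/2-8\varepsilon)\ge n(t-10\varepsilon),\tag{4}
$$
$$
\mathbb E|X'-\mathbb E[X'\mid I,Y]|^2\ge n(v-8\varepsilon)\ge n(2t-12\varepsilon).\tag{5}
$$

The parallelogram law gives $\mathbb E|W|^2\le n(A-t)$. Comparing (4) with the linear estimator $\frac{A-t}{1+A-t}Y$ gives
$$
t-\frac{A-t}{1+A-t}\le10\varepsilon.
$$
The left side has derivative at least $1$ in $t$, and vanishes at $t_A=2c_A/(1+c_A)<1$. So $t\le t_A+10\varepsilon\le1$ if $\beta$ is small.

Let $p_i$ be the density of $Y$ given $I=i$. It is a finite Gaussian mixture, and $\nabla\ln p_i(y)=-\mathbb E[Z\mid I=i,Y=y]$. By (5), its average Fisher information is
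$$
\mathbb E\big|\mathbb E[Z\mid I,Y]\big|^2=n-\tfrac14\mathbb E|X'-\mathbb E[X'\mid I,Y]|^2\le n(1-t/2+3\varepsilon).
$$
Stam's inequality [13] says that a density on $\mathbb R^n$ with Fisher information $\mathcal J$ has entropy at least $\frac n2\ln(2\pi en/\mathcal J)$. Together with Jensen's inequality and $\mathbb E|Y-X|^2=n(1+t)$, it yields
$$
\mathbb E\,D(p_I\|f_I)\le\frac n2\big[t+\ln(1-t/2+3\varepsilon)\big]\le n(E_{\rm cr}+5\varepsilon).
$$
Here we used that the bracket increases for $t\le1$, and that $E_{\rm cr}=\frac12[t_A+\ln(1-t_A/2)]$.

The error event has probability at least $1-\beta$ when $Y\sim p_I$, and at most $p$ when $Y\sim f_I$. Data processing gives
$$
(1-\beta)\ln(1/p)-\ln2\le n(E_{\rm cr}+5\beta A).
$$
For small $\beta$ and large $n$, this contradicts the hypothesis on $p$. ∎

## 3. Counting close pairs

Fix a datum with $c=c(H,\gamma)\in(0,1)$ and $\chi=\chi(H,\gamma)$. Put
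$$
\kappa=\frac c{1-c^2},\qquad K(s)=(1-c^2)^{-n/2}e^{n\kappa(s-c)}.
$$
Let $\mu$ be the law of the inner product of two independent uniform points of $\mathbb S^{n-1}$. Its density is proportional to $(1-s^2)^{(n-3)/2}$.

**Theorem 5.** Let $R>\chi$ and $\varepsilon>0$. For large $n$, any $M\ge e^{nR}$ unit vectors in $\mathbb R^n$, with inner products $s_{ij}$, satisfy
$$
\frac1{M^2}\sum_{i\ne j:\ s_{ij}\ge c-\varepsilon}K(s_{ij})\ge e^{-\varepsilon n}.
$$

**Proposition 6.** There is $C_0=C_0(c)$ such that, for each small $\delta>0$ and all large $n$, some polynomial $\varphi$, nonnegative on $[-1,1]$, has the following properties.

- (a) $\psi(s)=(s-c+3\delta)\varphi(s)$ is positive definite on $\mathbb S^{n-1}$, and $\int\psi\,d\mu\ge\delta$.
- (b) $\varphi(1)\le e^{n(\chi+3\delta)}$.
- (c) $\varphi\le e^{C_0\delta n}K$ on $[c-3\delta,1]$.

**Proof of Theorem 5.** By (a) and Delsarte's inequality, $\sum_{i,j}\psi(s_{ij})\ge M^2\int\psi\,d\mu\ge\delta M^2$. We have $\psi\le\varphi$ on $[-1,1]$, and $\psi\le0$ below $c-3\delta$. Therefore
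$$
\delta\le\frac{\varphi(1)}M+\frac{e^{C_0\delta n}}{M^2}\sum_{i\ne j:\ s_{ij}\ge c-3\delta}K(s_{ij}).
$$
Take $\delta$ small in terms of $\varepsilon$ and $R-\chi$. The first term then tends to zero by (b). ∎

The rest of this section proves Proposition 6. Fix $\delta$. We write $\|\cdot\|$ for the Hilbert–Schmidt norm. "Exponentially small" allows the rate of decay to depend on $\delta$.

### Step 1. Gaussian operators

We use Mehler's formula in the following form. For $0<a\le b$, the kernel $e^{-a(u+u')^2-b(u-u')^2}$ on $L^2(\mathbb R)$ has an orthogonal eigenbasis consisting of Hermite polynomials of degree $l=0,1,\dots$ times $e^{-2\sqrt{ab}\,u^2}$. Its eigenvalues are a positive constant times $\big((\sqrt b-\sqrt a)/(\sqrt b+\sqrt a)\big)^l$.

Define a trace-one operator on $L^2(\mathbb R^m)$ by the kernel
$$
\rho_H(u,u')=(2\pi)^{-m/2}\exp\big(-\tfrac18|u+u'|^2-\tfrac18\langle u-u',H(u-u')\rangle\big).
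$$
Suppose first that $m=1$ and $H=\nu^2$. The eigenvalues then form the geometric law of ratio $t=(\nu-1)/(\nu+1)$, whose entropy is $S(\nu)$.

Let $p_q$ be the standard bivariate normal density with correlation $q=\sqrt{1-\nu^{-2}}$. Apply Mehler's formula with $a=\frac1{8(1+q)}$ and $b=\frac1{8(1-q)}$. The kernel $\sqrt{p_q}$ has the same eigenfunctions as $\rho_H$, eigenvalue ratio $\sqrt t$, and norm $1$. It is therefore the kernel of $\rho_H^{1/2}$. For general $m$, diagonalize $H$ and take tensor products.

Set $\rho=\rho_H^{\otimes n}$ and $T=\rho^{1/2}$, acting on $\mathcal L=L^2(\mathbb R^n\otimes\mathbb R^m)$. Write a point of $\mathbb R^n\otimes\mathbb R^m$ as $(X,Y)$, where $X\in\mathbb R^n$ is its component along $\gamma$ and $Y\in\mathbb R^n\otimes\gamma^\perp$. Set $\sigma=\rho_{H'}^{\otimes n}$, acting on $\mathcal H=L^2(\mathbb R^n\otimes\gamma^\perp)$. If $m=1$, take $\mathcal H=\mathbb C$ and $\sigma=1$. Both $\rho$ and $\sigma$ commute with $G=O(n)$.

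We record two facts.

**(F1)** The pointwise square of the kernel of $T$ is a probability density. Under it, $(X,X')$ consists of $n$ independent standard normal pairs with correlation $c$.

**(F2)** Let $p$ be the standard normal density on $\mathbb R^n$. Substitution gives $\rho((X,Y),(X,Y'))=p(X)\sigma(Y,Y')$. Hence, if $\widetilde P$ acts at each $X$ by an orthogonal projection $P_X$ on $\mathcal H$, then
$$
\|\widetilde PT\|^2=\int p(X)\operatorname{tr}(\sigma P_X)\,dX.
$$

### Step 2. Truncation

Put $S_1=\operatorname{tr}S(\sqrt H)$ and $S_2=\operatorname{tr}S(\sqrt{H'})$. Define three projections:

- $\Pi$ is the spectral projection of $\rho$ for $[e^{-n(S_1+\delta)},1]$;
- $P$ is the spectral projection of $\sigma$ for $[e^{-n(S_2+\delta)},e^{-n(S_2-\delta)}]$;
- $Q=\mathbf 1_{\rm shell}(X)\otimes P$, where the shell is $\{X:||X|^2/n-1|\le\delta\}$.

Then $\operatorname{rank}\Pi\le e^{n(S_1+\delta)}$. Chernoff bounds for sums of geometric variables and for $|X|^2$, together with (F2), show that $\|(1-\Pi)T\|$ and $\|(1-Q)T\|$ are exponentially small.

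By Mehler's formula, the ranges of $\Pi$ and $P$ each consist of a $G$-invariant Gaussian times polynomials of degree at most $N_0=O(n)$. As representations, both embed in the space $\mathcal P$ of polynomials of degree at most $N_0$ in $m$ vectors of $\mathbb R^n$.

Let $G_0=O(n-1)$ be the stabilizer of $o=(1,0,\dots,0)$. We claim that $\mathcal P$ has at most $L=n^{O(1)}$ irreducible $G_0$-summands, counted with multiplicity. Their number is at most
$$\dim\operatorname{End}_{G_0}\mathcal P=\dim(\mathcal P\otimes\mathcal P)^{G_0}.$$
By the first fundamental theorem of invariant theory [14], these invariants are polynomials, of degree at most $2N_0$, in the first coordinates and inner products of $2m$ vectors. Since $m$ is fixed, the claim follows.

### Step 3. Passing to one irreducible fibre

Polar coordinates $X=rx$ identify $\mathcal L$ with $L^2(\mathbb S^{n-1};\mathcal F)$. Here the sphere carries its probability measure, and $\mathcal F$ is the radial $L^2$ space tensored with $\mathcal H$. The action is $(gf)(x)=\pi(g)f(g^{-1}x)$, where $\pi$ acts on $\mathcal H$ only.

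For a finite-dimensional $G_0$-invariant subspace $F\subset\mathcal F$, put $F_{go}=\pi(g)F$. Let $P_F$ be the projection onto
$$\mathcal L_F=\{f:f(x)\in F_x\text{ for a.e. }x\}.$$

**Claim.** There is a $G_0$-irreducible $F$ such that $W=P_FTP_F$ and $d=\dim F$ satisfy
$$
\|W\|\ge\frac1{2L^2},\qquad d\ge\frac{e^{n(S_2-\delta)}}{4L^5}.\tag{6}
$$

Decompose the range of $\Pi$ orthogonally into at most $L$ irreducible $G$-spaces, on each of which $T$ is a scalar. For large $n$, $\|QT\Pi Q\|\ge1/2$. So one of these spaces, $V$, with projection $\Pi_V$ and scalar $t_V$, satisfies $t_V\|Q\Pi_VQ\|\ge1/(2L)$.

The map $f\mapsto(Qf)(o)$ on $V$ is $G_0$-equivariant. Its image is thus an orthogonal sum of at most $L$ irreducibles $F^a$. Each $P_{F^a}\preceq Q$, and equivariance gives $Q\Pi_V=\sum_aP_{F^a}\Pi_V$. Using $\|BB^*\|=\|B^*B\|$ twice,
$$
\|Q\Pi_VQ\|=\|\Pi_VQ\Pi_V\|\le\sum_a\|\Pi_VP_{F^a}\Pi_V\|=\sum_a\|P_{F^a}\Pi_VP_{F^a}\|.
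$$
Since $T\succeq t_V\Pi_V$, some $F=F^a$ satisfies the first bound in (6).

Let $\mathcal H_F$ be the $F$-isotypic part of the range of $P$. Its dimension is at most $Ld$. Since $G_0$ acts trivially on the radial factor, $F$ lies in that factor tensored with $\mathcal H_F$. Apply (F2), with $P_X$ the projection onto $\pi(g)\mathcal H_F$ when $X/|X|=go$. This gives
$$\|W\|^2\le\|\widetilde PT\|^2\le Ld\,e^{-n(S_2-\delta)},$$
which proves the claim.

By invariance, $\omega(s)=\|W(x,x')\|^2$ depends only on $s=\langle x,x'\rangle$. Compression decreases norms. So $\omega\,d\mu$ is dominated by the law of $\langle X,X'\rangle/(|X||X'|)$ under (F1), restricted to the event that $X$ and $X'$ both lie in the shell. By Chernoff bounds,
$$
\int_{s<c-\delta}\omega\,d\mu\quad\text{is exponentially small.}\tag{7}
$$
The density of $(X,X')$ relative to two independent standard Gaussians is
$$(1-c^2)^{-n/2}\exp\big(\kappa\langle X,X'\rangle-\tfrac12\kappa c(|X|^2+|X'|^2)\big).$$
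Bounding this on the shell gives
$$
\omega\le e^{2\kappa\delta n}K\quad\text{almost everywhere.}\tag{8}
$$

### Step 4. The polynomial, and properties (a) and (b)

The representation $\mathcal L_F$ is induced from $F$. Restriction of irreducibles from $O(n)$ to $O(n-1)$ is multiplicity-free. By Frobenius reciprocity, $\mathcal L_F=\bigoplus_kV_k$, with pairwise inequivalent irreducibles $V_k$.

Put $D_k=\dim V_k$ and $e_k=\Pi_{V_k}/\sqrt{D_k}$. The $e_k$ have continuous kernels, and form an orthonormal basis of the invariant Hilbert–Schmidt operators on $\mathcal L_F$. Write $W=\sum_kw_ke_k$. Since $W\succeq0$, all $w_k\ge0$.

Let $J$ multiply kernels by $\langle x,x'\rangle$. This is a self-adjoint contraction. It preserves positive semidefiniteness, because $JB=\sum_ix_iBx_i$, where $x_i$ denotes multiplication by a coordinate. Hence its matrix in the basis $(e_k)$ is symmetric with nonnegative entries.

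Let $\Omega$ be the set of $k$ such that $w_k\ge e^{-\delta n}$ and the type of $V_k$ occurs in the range of $\Pi$. If that type does not occur, then $w_k=\langle e_k,(1-\Pi)T\rangle$. Therefore
$$
\sum_{k\notin\Omega}w_k^2\le\|(1-\Pi)T\|^2+Le^{-2\delta n},
$$
which is exponentially small. Also $\langle w,Jw\rangle=\int s\,\omega\,d\mu$. By (6) and (7), the restriction of $w$ to $\Omega$ has Rayleigh quotient at least $c-2\delta$ for large $n$.

The Perron–Frobenius theorem gives a nonnegative unit eigenvector $v$ of the principal submatrix on $\Omega$, with eigenvalue $\lambda\ge c-2\delta$. Extend $v$ by zero. Then, coordinatewise,
$$
Jv\ge\lambda v,\qquad 0\le v\le e^{\delta n}w.\tag{9}
$$
Define
$$\Phi=\sum_kv_ke_k,\qquad \varphi(\langle x,x'\rangle)=\|\Phi(x,x')\|^2.$$
Then $\int\varphi\,d\mu=1$ and $\int s\varphi\,d\mu=\lambda$.

If $(f_a)$ and $(h_b)$ are orthonormal bases of $V_k$ and $V_l$, then
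$$
\sqrt{D_kD_l}\,\operatorname{tr}\big(e_k(x,x')^*e_l(x,x')\big)=\sum_{a,b}\langle f_a(x),h_b(x)\rangle\overline{\langle f_a(x'),h_b(x')\rangle},
$$
which is a positive definite kernel. Both $\Phi$ and $(J-\lambda)\Phi$ have finite rank and, by (9), are nonnegative combinations of the $e_k$. Thus $\varphi$ and $(s-\lambda)\varphi$ are positive definite. Since $\lambda-c+3\delta\ge\delta$, this proves (a).

By Schur's lemma and a trace computation, $e_k(x,x)$ is $\sqrt{D_k}/d$ times the projection onto $F_x$. So
$$
\varphi(1)=\frac1d\Big(\sum_{k\in\Omega}v_k\sqrt{D_k}\Big)^2\le\frac{\operatorname{rank}\Pi}d\le4L^5e^{n(\chi+2\delta)}.
$$
This proves (b).

To see that $\varphi$ is a polynomial, note that
$$\Pi_{V_k}(go,o)=\pi(g)\sum_a(g^{-1}f_a)(o)\,f_a(o)^*.$$
For $k\in\Omega$, the matrix coefficients of $V_k$ are polynomials of degree at most $N_0$ in the entries of $g$. Take $g$ to be a plane rotation moving $o$ through the angle $\vartheta$. Since $\pi(g)$ is unitary, $\varphi(\cos\vartheta)$ is an even trigonometric polynomial of degree at most $2N_0$. So $\varphi$ is a polynomial of degree at most $N=\max(n,2N_0)$.

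### Step 5. The Gaussian majorant

For $\theta\ge0$, the matrix $e^{\theta J}$ has nonnegative entries. By (9) and (8),
$$
\int e^{\theta s}\varphi\,d\mu=\langle v,e^{\theta J}v\rangle\le e^{2\delta n}\langle w,e^{\theta J}w\rangle\le e^{(2+2\kappa)\delta n}\int e^{\theta s}K\,d\mu.
$$
Let $\mu_\theta$ be the probability measure proportional to $e^{\theta s}d\mu$. Shifting $\theta$ by $n\kappa$ gives
$$
\int\frac\varphi K\,d\mu_\theta\le e^{(2+2\kappa)\delta n}\qquad(\theta\ge n\kappa).\tag{10}
$$

On any interval $I\subset[-1,1]$, Markov's polynomial inequality gives $\max_I|\varphi'|\le2N^2|I|^{-1}\max_I\varphi$. Consequently
$$
\max_I\varphi\le\frac{8N^2}{|I|}\int_I\varphi(s)\,ds.\tag{11}
$$
Put $s_1=1-1/(2N^2)$. We prove (c) at a point $s_0$ in three ranges.

*First range: $c+\delta\le s_0\le s_1$.* Take $\theta=(n-3)s_0/(1-s_0^2)$. For large $n$ we have $n\kappa\le\theta\le2nN^2$. The density of $\mu_\theta$ is maximal at $s_0$, so it is at least $1/2$ there. On $I=[s_0-1/\theta,s_0]\subset[0,1]$ it is therefore at least $1/(2e)$, and $K\le K(s_0)$. By (10) and (11),
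$$
\varphi(s_0)\le16eN^2\theta\,e^{(2+2\kappa)\delta n}K(s_0).
$$

*Second range: $s_1\le s_0\le1$.* Positive definiteness gives $\max\varphi=\varphi(1)$, and Markov's inequality gives $\varphi(s_1)\ge\varphi(1)/2$. Hence $\varphi(s_0)\le2\varphi(s_1)$. Now use the first range and the monotonicity of $K$.

*Third range: $s_0\in I=[c-3\delta,c+\delta]$.* On $I$, the density of $\mu$ is at least $\frac12(1-(c+\delta)^2)^{n/2}$. Since $\int\varphi\,d\mu=1$, (11) gives
$$
\varphi(s_0)\le4N^2\delta^{-1}(1-(c+\delta)^2)^{-n/2}\le e^{C_0\delta n}K(s_0)
$$
for a suitable $C_0(c)$ and large $n$. This completes the proof of Proposition 6. ∎

## 4. Estimates for $R_*$

Estimates of this kind for the hierarchy appear in [9, Ch. 2]; see also [12]. We include proofs. We use $S(\nu)=\ln(e\nu/2)+o(1)$ as $\nu\to\infty$.

**Lemma 7.** For $0<c<1$:

- (i) $R_*(c)<R_{\rm KL}(c)$.
- (ii) $R_*(c)+\frac12\ln(1-c)$ is nonincreasing in $c$.
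- (iii) $R_*(c)\le\frac12S(\sec(\pi c/2))$.

**Proof.** (i) Take $H=\operatorname{diag}(\nu^2,1)$ and $\gamma=(\sqrt{1-r},\sqrt r)$, where $(1-r)\sqrt{1-\nu^{-2}}=c$. Then $H'=1+r(\nu^2-1)$. As $r\downarrow0$, we have $S(\nu)=R_{\rm KL}(c)+O(r)$, whereas $S(\sqrt{H'})$ has order $r\ln(1/r)$. So $\chi<R_{\rm KL}(c)$ for small $r$.

(ii) Fix $0<r<1$. Replace $(H,\gamma)$ by $\big(H\oplus z,(\sqrt{1-r}\,\gamma,\sqrt r)\big)$ and let $z\to\infty$. In the limit, $1-c$ is multiplied by $1-r$.

The new compression has the block $H'$, bounded off-diagonal entries, and the corner entry $(1-r)z+O(1)$. One eigenvalue is thus $(1-r)z+O(1)$, and the others tend to those of $H'$. So in the limit $\chi$ increases by $-\frac12\ln(1-r)$, which proves (ii).

(iii) Put $\zeta=\sec^2(\pi c/2)$ and $z(\vartheta)=1+(\zeta-1)\sin^2(\vartheta/2)$. Take
$$
H=\operatorname{diag}\big(z(\vartheta_j)\big)_{j=1}^m,\qquad\vartheta_j=\frac{(2j-1)\pi}{2m},\qquad\gamma=\frac{(1,\dots,1)}{\sqrt m}.
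$$
As $m\to\infty$,
$$
c(H,\gamma)\to\frac1\pi\int_0^\pi\sqrt{1-1/z(\vartheta)}\,d\vartheta=\frac1\pi\int_1^\zeta\frac{dz}{\sqrt{z(\zeta-z)}}=c.
$$
The characteristic polynomial of $H'$ is
$$\det(z-H)\,\langle\gamma,(z-H)^{-1}\gamma\rangle=\frac1m\frac d{dz}\det(z-H).$$
Here $\det(z-H)$ is a rescaled Chebyshev polynomial. So $H'$ has eigenvalues $z(j\pi/m)$ for $1\le j<m$.

The function $\Gamma(\vartheta)=S(\sqrt{z(\vartheta)})$ is $C^1$ on $[0,\pi]$, with $\Gamma(0)=0$. We have
$$
\chi=\tfrac12\Gamma(\pi)+\sum_{j=1}^m\Big[\Gamma(\vartheta_j)-\tfrac12\Gamma\big(\tfrac{(j-1)\pi}m\big)-\tfrac12\Gamma\big(\tfrac{j\pi}m\big)\Big].
$$
Each bracket is $o(1/m)$, uniformly in $j$. Hence $\chi\to\frac12S(\sqrt\zeta)$. ∎

## 5. Proofs of the main results

**Proposition 8.** Let $0<c\le c_A$ and $R>R_*(c)$. Any $M\ge e^{nR-o(n)}$ points in a ball of radius $\sqrt{nA}$ satisfy
$$U\ge e^{-n(B_A(c)-R)-o(n)}.$$

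**Proof.** Append a coordinate to place the points on the sphere of radius $\sqrt{(n+1)A}$. This can only decrease $U$. Rename $n+1$ as $n$, which affects only the $o(n)$ terms.

Choose a datum with $\chi<R$ and with $c'=c(H,\gamma)$ close to $c$. Let $\kappa$ and $K$ correspond to $c'$. A pair with normalized inner product $s$ has weight
$$
e^{-nA(1-s)/4}=e^{-nB_A(c')}\,K(s)\,e^{n(A/4-\kappa)(s-c')}.
$$
For $c'-\varepsilon\le s\le1$, the last factor is at least $e^{-n(A\varepsilon/4+(\kappa-A/4)_+)}$. Theorem 5, applied with a rate between $\chi$ and $R$, gives
$$
U\ge M\exp\big(-n[B_A(c')+\varepsilon+A\varepsilon/4+(\kappa-A/4)_+]\big)
$$
for large $n$. Let $\varepsilon\to0$ and $c'\to c$. Since $c\le c_A$, the term $(\kappa-A/4)_+$ tends to zero. ∎

**Proof of Theorem 2.** Suppose that $\overline E(R,A)>B_A(c)-R+2\delta$ for some $\delta>0$. Discard the worse half of the codewords of a near-optimal code. Along a subsequence, this gives codes with at least $\frac12e^{nR}$ words and maximal error probability at most $e^{-n(B_A(c)-R+\delta)}$.

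We have $B_A(c)-R\ge B_A(c_A)-R_{\rm cr}=E_{\rm cr}$. So Theorem 4 applies and gives
$$U\le e^{-n(B_A(c)-R+\delta)+o(n)},$$
contradicting Proposition 8. Taking $c=c_A$ and using (2) gives exactness.

If $c_A\le\tau$, then $R_*(c_A)<R_{\rm B}(A)$ by Lemma 7(i). If $c_A>\tau$, parts (ii) and (i) give
$$
R_*(c_A)\le R_{\rm cr}+R_*(\tau)+\tfrac12\ln(1-\tau)<R_{\rm cr}-\Delta=R_{\rm B}(A).
$$
The explicit bound on $R_*$ is Lemma 7(iii). ∎

We next record the limit of large $A$. Fix $\alpha>0$ and $b>\max(2,e\alpha^2/\pi)$. Choose $\alpha'>\alpha$ with $b>e\alpha'^2/\pi$, and set
$$
c=1-\frac bA,\qquad R=\frac12\ln\frac A{\alpha'^2}.
$$
Since $1-c_A=\frac{4c_A}{A(1+c_A)}<\frac2A$, we have $c<c_A$. If $\alpha\ge\sqrt2$, we also have $R<R_{\rm cr}$. By Lemma 7(iii), for large $A$,
$$R_*(c)\le\frac12\ln\frac{eA}{\pi b}+o(1)<R.$$
Finally,
$$
B_A(c)-R\longrightarrow\frac b4-\frac12\ln(2b)+\ln\alpha'\qquad(A\to\infty).\tag{12}
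$$

**Proof of Theorem 1.** Let $\Sigma_n$ be the noise covariance, so that $h=\lim\frac1{2n}\ln\det(2\pi e\Sigma_n)$. Apply $\Sigma_n^{-1/2}$ to the points and the decoding regions. The error probability $p_e$ is unchanged, the noise becomes standard white, and the intensity becomes
$$\lambda_n=(2\pi e\alpha^2)^{-n/2}e^{o(n)}.$$

As in [1, §9], we restrict the process to the ball $\mathcal B$ of radius $\sqrt{nA}$. Call a point *good* if its error probability, given all points and regions, is at most $2p_e$. By Markov's inequality, the origin is good with Palm probability at least $1/2$. Campbell's formula then gives a realization with at least
$$
\tfrac12\lambda_n\operatorname{vol}\mathcal B=(A/\alpha^2)^{n/2}e^{o(n)}
$$
good points in $\mathcal B$. For large $n$ they form a code of rate at least $R$, with error probability at most $2p_e$.

For $\alpha\ge\sqrt2$ and large $A$, Theorem 2 now gives
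$$\overline\eta(\alpha)\le\overline E(R,A)\le B_A(c)-R.$$
Use (12), then let $\alpha'\downarrow\alpha$ and $b\downarrow\max(2,e\alpha^2/\pi)$. This is (3) with $a=e/\pi$, and gives both upper bounds. The matching lower bound is (1). ∎

**Proof of Corollary 3.** The upper bound follows from Siegel's mean value theorem, as in [10].

For the lower bound, dilate by $\sqrt{8a}$. The potential becomes $e^{-|x|^2/8}$. The density becomes $\lambda_n=(2\pi e\alpha^2)^{-n/2}$, where $\alpha^2=4a/(\pi e)\le2\pi/e$.

Suppose that the lower energy is less than $\mathcal E$. By definition, the points in some arbitrarily large balls then have mean energy less than $\mathcal E$. At least half of these points have individual energy at most $2\mathcal E$. By averaging, some translate of $\mathcal B$ contains at least $\frac13\lambda_n\operatorname{vol}\mathcal B$ of them, and this subset has $U\le2\mathcal E$.

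Apply Proposition 8 and (12), and let $\alpha'\downarrow\alpha$ and $b\downarrow2$. We obtain
$$
\mathcal E\ge e^{-n(1/2+\ln(\alpha/2))-o(n)}=(\pi/a)^{n/2}e^{-o(n)}.\qquad∎
$$
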